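# The renormalised equation of an arbitrary admissible model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Bruned identified the PDE solved by a regularity structures solution when the model is built from a smooth noise and a strong preparation map. We remove both assumptions and prove a converse. To every admissible model, even a distribution-valued one, we attach explicit counterterms at each scale. A distribution of the natural Hölder regularity is a solution if and only if its mollifications satisfy the resulting local equation up to a vanishing error. For smooth models the equation is exact, and these models are in bijection with their counterterms. We also construct a preparation map that is not strong, answering a question of Bailleul and Bruned, and show that their formula fails for it.

## 1. Introduction

Consider a subcritical system
$$\mathcal L_iu_i=\sum_{l=0}^{n_0}F_i^l(u,\partial u,\dots)\,\xi_l,\qquad \xi_0=1. \tag{1}$$
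Hairer's theory [H] gives a notion of solution for every admissible model $\mathsf M$. We ask which equation such a solution satisfies.

**Known results.** Hairer answered this by hand in examples. Bruned, Chandra, Chevyrev and Hairer [BCCH] answered it for the models obtained from a smooth noise by the renormalisation group of [BHZ]. Bailleul and Bruned [BB1] treated the models obtained from a smooth noise and a *strong* preparation map $R$, and found
$$\mathcal L_iu_i=\sum_{l=0}^{n_0}\Upsilon_i[R^*\zeta_l](u,\partial u,\dots)\,\xi_l. \tag{2}$$
They left open whether every preparation map is strong.

The most general result I know is their extension [BB2] of (2) to space-time dependent strong preparation maps and variable coefficients, on which [BSS] relies. The quasilinear analogue [BGN] and the recent paracontrolled analogue [BMo] also use strong preparation maps. All these results start from a regularised noise and a prescribed renormalisation scheme.

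**New results.**

1. Theorem 1 gives a renormalised equation for *every* admissible model, including limits such as the BPHZ model of white noise. It also shows that this equation *characterises* solutions, with no ansatz on the unknown.
2. Theorem 2 gives an exact equation for every smooth model, however it was constructed.
3. Theorem 3 computes the counterterms of an arbitrary preparation map. It recovers (2) for strong maps and shows that (2) is false in general.
4. Theorem 4 shows that the form of the equation is optimal: every smooth choice of the nontrivial coefficients comes from exactly one model.

The statements are local in space-time, so initial conditions play no role. The coefficients are functions built from the model, and are random if the model is.

**Credit for ideas.** Effective equations at a fixed scale are central to the work of Kupiainen [K] and Duch [D], where the effective force is a nonlocal functional. Derivatives of the mollified solution are compared with generalised derivatives in a priori estimates such as [EW]. Our algebraic tool is composition of B-series [BB1, B2]. The main new step is Proposition 8, a quantitative version of that composition which remains valid when the jet of the mollified solution diverges.

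## 2. Setting

### Conventions

Space-time is $\mathbb R^d$, with a scaling $\mathfrak s$ by positive integers. We write $|k|=\sum_j\mathfrak s_jk_j$ and $\|x\|=\sum_j|x_j|^{1/\mathfrak s_j}$. The function $\varphi_x^\lambda$ is $\varphi$ centred at $x$ and rescaled to size $\lambda$, with the same integral. The set $\mathbb N$ contains $0$, and $1_j$ is the $j$th unit multi-index.

Fix an open set $O$. For families of distributions, $f_x\simeq_\theta g_x$ means that
$$|(f_x-g_x)(\varphi_x^\lambda)|\lesssim\lambda^\theta$$
for small $\lambda$, uniformly over $x$ in compact subsets of $O$ and $\varphi$ in bounded subsets of $C_c^\infty$. Testing against functions dual to the monomials gives the following fact.

**(P)** If a polynomial $Q=\sum q_k(\cdot-x)^k$ of bounded degree satisfies $|Q(\varphi_x^\lambda)|\lesssim\lambda^\theta$ at a scale $\lambda$, then $|q_k|\lesssim\lambda^{\theta-|k|}$. In particular $Q\simeq_\theta0$ forces $q_k=0$ for $|k|<\theta$.

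### Trees

There are finitely many scalar components $i$, each with an order $\beta_i>0$. The noise symbols $\zeta_l$ have degrees $\alpha_l<0$ for $l\ge1$, while $\zeta_0=\mathbf 1$ and $\alpha_0=0$. An edge label is a pair $a=(i,p)$ with $p\in\mathbb N^d$. We put $i(a)=i$ and $a+k=(i,p+k)$. Decorated trees are generated by the commutative expression
$$\tau=X^k\zeta_l\prod_{j=1}^nI_{a_j}\tau_j .$$
We call $k$ the decoration of the root, and trees $I_a\tau$ are called planted. The number of nodes is $N(\tau)=1+\sum_jN(\tau_j)$. The degree is additive over products, with $\deg X^k=|k|$ and $\deg I_{(i,p)}\tau=\deg\tau+\beta_i-|p|$.

A *rule* assigns to each $i$ a nonempty set $\mathcal N_i$ of node types $(l;a_1,\dots,a_n)$, stable under deleting an $a_j$ and under replacing $l$ by $0$. We assume subcriticality in the sense of [BHZ]: there are $r_i\in\mathbb R$ and $0<\delta\le\min_i\beta_i$ such that, with $r_{(i,p)}=r_i-|p|$,
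$$\alpha_l+\sum_jr_{a_j}+\beta_i-r_i\ge\delta\qquad\text{for all }(l;a_1,\dots,a_n)\in\mathcal N_i. \tag{3}$$
In particular $\beta_i-r_i\ge\delta$.

Let $\mathcal T_i$ be the set of trees with root type in $\mathcal N_i$ and with $\tau_j\in\mathcal T_{i(a_j)}$. The model space $T$ is spanned by the trees $\tau\in\mathcal T_i$ and the trees $I_{(i,0)}\tau$.

The *weight* of $\tau\in\mathcal T_i$ is $w_i(\tau)=\deg\tau+\beta_i-r_i$. We drop the index when it is clear. Then $\deg I_a\tau=r_a+w(\tau)$, and
$$w_i(\tau)=|k|+\Big(\alpha_l+\sum_jr_{a_j}+\beta_i-r_i\Big)+\sum_jw(\tau_j). \tag{4}$$
By (3), a node with decoration $k$ contributes at least $\delta+|k|$ to the weight.

### Nonlinearities

The $F_i^l$ are smooth functions of finitely many variables $Z_a$. Put $D_a=\partial/\partial Z_a$ and $\partial_j=\sum_aZ_{a+1_j}D_a$. We assume that $D_{a_1}\cdots D_{a_n}F_i^l=0$ unless $(l;a_1,\dots,a_n)\in\mathcal N_i$. As usual,
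$$\Upsilon_i[\tau]=\big(\partial^kD_{a_1}\cdots D_{a_n}F_i^l\big)\prod_j\Upsilon_{i(a_j)}[\tau_j],\qquad B_i^\tau=\frac{\Upsilon_i[\tau]}{S(\tau)}.$$
Here $S(\tau)=k!\prod_jm_j!\,S(\tau_j)^{m_j}$, the product being over the distinct branches $I_{a_j}\tau_j$, with multiplicities $m_j$.

### Kernels and models

The $\mathcal L_i$ are differential operators with smooth coefficients. They have parametrices $K_i$ with two properties.

**(K1)** $K_i=\sum_{n\ge0}K_{i,n}$, where $(K_{i,n}g)(y)=2^{-n\beta_i}g\big((\kappa_{i,n,y})_y^{2^{-n}}\big)$. The functions $\kappa_{i,n,y}(z)$ are supported in $\|z\|\le1$, and each of their derivatives in $(y,z)$ is bounded uniformly in $n$.

**(K2)** For $v\in\mathcal D'(O)$ and $\chi\in C_c^\infty(O)$, the distribution $v-K_i(\chi\mathcal L_iv)$ is smooth in the interior of $\{\chi=1\}$.

These hold for the parabolic operators of [BB1] and their truncated heat kernels. In Theorems 1 and 2 they are used only for the converse implications.

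An *admissible model* $\mathsf M=(\Pi,\Gamma)$ on $T$ has the following properties, which are all that Theorems 1 and 2 use.

**(M1)** $\Pi_x\Gamma_{xy}=\Pi_y$, $\ \Pi_xX^k=(\cdot-x)^k$ and $\Pi_x\tau\simeq_{\deg\tau}0$. The difference $\Gamma_{xy}\tau-\tau$ is a combination of trees $\sigma$ of lower degree, with coefficients $O(\|x-y\|^{\deg\tau-\deg\sigma})$ locally uniformly.

**(M2)** $\Gamma_{xy}$ is multiplicative, fixes the $\zeta_l$ and translates polynomials. It commutes with the abstract derivatives $\nabla^p$, and with the $I_a$ modulo polynomials.

**(M3)** $\Pi_xI_{(i,0)}\tau-K_i\Pi_x\tau$ is a polynomial with coefficients locally bounded in $x$, and $\Pi_xI_{(i,p)}\tau=\partial^p\Pi_xI_{(i,0)}\tau$. The last identity is a definition when $I_{(i,p)}\tau\notin T$.

A modelled distribution $V\in\mathcal D^\theta$ is a locally bounded function on $O$ with values in degrees $<\theta$, such that the coefficient of $\sigma$ in $V(x)-\Gamma_{xy}V(y)$ is locally $O(\|x-y\|^{\theta-\deg\sigma})$. We write $\mathcal Q_{<\theta}$ for the projection onto degrees $<\theta$. We use three results of [H].

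- **Reconstruction** (Theorem 3.10 and Lemma 6.7). If $V\in\mathcal D^\theta$ with $\theta>0$, there is a unique distribution $\mathcal RV\simeq_\theta\Pi_xV(x)$.
- **Products** (Theorem 4.7). Let $\eta>0$, and let $V_j\in\mathcal D^{\theta_j+\eta}$ take values in a sector with degrees $\ge\theta_j$, for $j=1,2$. Then $\mathcal Q_{<\theta_1+\theta_2+\eta}(V_1V_2)\in\mathcal D^{\theta_1+\theta_2+\eta}$.
- **Composition** (Theorem 4.16). Let $\eta>0$, and let the components of $W$ lie in $\mathcal D^\eta$ with values in a function-like sector. Then $\mathcal Q_{<\eta}f(W)\in\mathcal D^\eta$ for smooth $f$.

Here $f(W)$ is defined by Taylor expansion around the coefficient of $\mathbf 1$. The last two results involve only $\Gamma$. We apply them in the free commutative algebra on $X$, the noises and the planted trees, to which $\Gamma$ extends multiplicatively.

### Solutions

Fix $\gamma$ such that, for all $i$,
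$$\gamma_i:=\gamma+r_i-\beta_i>0,\qquad r_i+\gamma\notin\mathbb N .$$

**Definition.** A family $u=(u_i)$ of distributions on $O$ is an *$\mathsf M$-solution* if there are $U_i\in\mathcal D^{r_i+\gamma}$ and $V_i\in\mathcal D^{\gamma_i}$ such that $V_i$ takes values in $\operatorname{span}\mathcal T_i$, the difference $U_i-I_{(i,0)}V_i$ takes values in polynomials, and
$$V_i=\mathcal Q_{<\gamma_i}\sum_lF_i^l\big((\nabla^pU_j)_{j,p}\big)\zeta_l,\qquad u_i=\mathcal RU_i,\qquad\mathcal L_iu_i=\mathcal RV_i. \tag{5}$$

This is the usual fixed point problem with its initial condition omitted, truncated as in [BCCH]. The solutions of [BCCH, BB1, BB2] are $\mathsf M$-solutions at positive times. The notion does not depend on $\gamma$; see the end of Section 6.

## 3. Results

Define the finite sets
$$A=\{a:r_a+\gamma>\delta\},\qquad \mathcal S_i=\{\tau\in\mathcal T_i:\ \delta N(\tau)<\gamma,\ \text{all node decorations have }|k|<\gamma\}.$$
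The set $A$ contains every $(i,0)$ and, by (3), every label in the rule. By (4), $\mathcal S_i$ contains every tree of $\mathcal T_i$ of weight $<\gamma$, hence every one of degree $\le0$.

Let $h$ be a finitely supported function on planted trees. Define a linear multiplicative map $G_h$ by
$$G_hX_j=X_j,\qquad G_h\zeta_l=\zeta_l,\qquad G_hI_a\tau=I_aG_h\tau+\sum_kh(I_{a+k}\tau)\frac{X^k}{k!}. \tag{6}$$
Thus $G_h\tau$ is the sum over all ways of cutting branches off $\tau$ and replacing them by polynomials. The map $G_h$ preserves $\operatorname{span}\mathcal T_i$, and the trees in $G_h\tau-\tau$ have fewer nodes than $\tau$. Write $G_h\tau=\sum_\sigma g_h(\sigma,\tau)\sigma$.

Fix $\rho\in C_c^\infty$ with $\int\rho=1$ and $\int\rho(y)y^k\,dy=0$ for $0<|k|<\gamma+\max(0,\max_ir_i)$. Put $f^\varepsilon(x)=f(\rho_x^\varepsilon)$. Given $\mathsf M$, $x$ and $\varepsilon$, set
$$e_x^\varepsilon(\tau)=(\Pi_x\tau)(\rho_x^\varepsilon),\qquad h(I_a\mu)=\begin{cases}e_x^\varepsilon(I_a\mu)&\text{if }a\in A,\ \mu\in\mathcal S_{i(a)},\\0&\text{otherwise.}\end{cases}$$
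The *counterterm coefficients* $c_x^\varepsilon$ are the solution of the unitriangular system
$$e_x^\varepsilon(\tau)=\sum_{\sigma\in\mathcal S_i}g_h(\sigma,\tau)\,c_x^\varepsilon(\sigma),\qquad\tau\in\mathcal S_i. \tag{7}$$
They are universal polynomials in finitely many of the numbers $e_x^\varepsilon(\cdot)$. They do not depend on $i$, on $F$ or on $u$.

Let $\mathbf u^\varepsilon_{(i,p)}=\partial^pu_i^\varepsilon$ for $(i,p)\in A$, and $\mathbf u_a^\varepsilon=0$ for $a\notin A$. The *renormalised nonlinearity at scale $\varepsilon$* is
$$\mathcal F_i^\varepsilon[u](x)=\sum_{\tau\in\mathcal S_i}\frac{c_x^\varepsilon(\tau)}{S(\tau)}\,\Upsilon_i[\tau]\big(\mathbf u^\varepsilon(x)\big). \tag{8}$$
The trees $\zeta_l$ contribute $\sum_lF_i^l(\mathbf u^\varepsilon)\xi_l^\varepsilon$, where $\xi_l=\Pi_x\zeta_l$. The remaining trees give the counterterms.

Write $u\in\mathcal C^{r+}$ if, for some $\eta>0$, each $u_i$ is locally in the Hölder–Besov space $\mathcal C^{r_i+\eta}$ on $O$. For $\theta\notin\mathbb N$, membership $v\in\mathcal C^\theta$ means $v\simeq_\theta P_x$ for polynomials $P_x$ of degree $<\theta$ with locally bounded coefficients.

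**Theorem 1.** *Let $\mathsf M$ be any admissible model, and put $E_i^\varepsilon=(\mathcal L_iu_i)^\varepsilon-\mathcal F_i^\varepsilon[u]$. The following are equivalent.*

*(i) $u$ is an $\mathsf M$-solution on $O$.*

*(ii) $u\in\mathcal C^{r+}$, and $E_i^\varepsilon=O(\varepsilon^{\gamma_i})$ locally uniformly on $O$ for all $i$.*

*(iii) $u\in\mathcal C^{r+}$, and as $\varepsilon\to0$ each $E_i^\varepsilon$ stays locally bounded and tends to $0$ in $\mathcal D'(O)$.*

For constant coefficients $(\mathcal L_iu_i)^\varepsilon=\mathcal L_iu_i^\varepsilon$, so (ii) is a closed local PDE for $u^\varepsilon$ up to a small error. For a single equation with $\gamma\le\beta-r+\delta$, the sum (8) contains only derivatives of order $<\beta$.

**Theorem 2.** *Suppose that $(x,y)\mapsto(\Pi_x\tau)(y)$ is continuous for the trees $\tau\in\mathcal S_i$ and the trees $\tau=I_a\mu$ with $a\in A$, $\mu\in\mathcal S_{i(a)}$. This holds for every smooth model. Define $c_x$ by (7), using $e_x(\tau)=(\Pi_x\tau)(x)$ in place of $e^\varepsilon_x(\tau)$. Then $c_x$ vanishes on trees of positive degree. Moreover, $u$ is an $\mathsf M$-solution if and only if $\partial^pu_i$ is continuous for all $(i,p)\in A$ and*
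$$\mathcal L_iu_i(x)=\sum_{\tau\in\mathcal T_i,\ \deg\tau\le0}\frac{c_x(\tau)}{S(\tau)}\,\Upsilon_i[\tau]\big(u(x),\partial u(x),\dots\big). \tag{9}$$

For a smooth model, put $G_x=G_{e_x}$, using the values of $e_x$ on all planted trees. Since $e_x$ vanishes in positive degree, $G_x$ does not lower degrees. It is therefore well defined and invertible modulo trees of positive degree. We extend $c_x$ by zero in positive degree, and show in Section 7 that
$$c_x=e_x\circ G_x^{-1}. \tag{10}$$

We recall the definitions of [B1, BB1]. A *preparation map* is a linear map $R$ on the span of decorated trees with two properties. First, $R\tau-\tau$ is a combination of trees with fewer noises and degree $\ge\deg\tau$. Second, $(R\otimes\mathrm{id})\Delta=\Delta R$, where $\Delta$ is the recentring coaction.

Such a map is *strong* if $R^*(\nu\star\tau)=\nu\star R^*\tau$ for all $\nu,\tau$. Here adjoints refer to $\langle\sigma,\tau\rangle=S(\tau)1_{\sigma=\tau}$, and $\star$ is the product dual to the coaction with its positivity constraint removed [BMa, Theorem 4.2].

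**Theorem 3.** *Let $\mathsf M$ be the model of smooth noises $\xi_l$ and a preparation map $R$ that fixes planted trees and polynomials. The map may depend on $x$, as in [BB2]. Put $\omega_x(\zeta_l)=\xi_l(x)$ for $l\geq0$, and $\omega_x=0$ on all other trees.*

*(a) Equation (9) holds with $c_x=\omega_x\circ G_x\,R(x)\,G_x^{-1}$.*

*(b) If $R$ is strong, then $c_x=\omega_x\circ R(x)$ and (9) is (2).*

*(c) For the $\Phi^4_2$ equation $\mathcal Lu=-u^3+\xi$, with $\mathcal L$ the heat operator, there is such an $R$, independent of $x$, that is not strong. For this map, (2) predicts no counterterm, whereas the $\mathsf M$-solutions satisfy*
$$\mathcal Lu=-u^3+\xi-3(K\xi)\,u .$$

In the last theorem, *smooth admissible model* has the meaning of [BHZ], recalled in Section 9. Call a tree of $\bigcup_i\mathcal T_i$ *primitive* if its root decoration is $0$ and it is neither $\mathbf 1$ nor planted. Let $\mathcal P$ be the finite set of primitive trees of degree $\le0$.

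**Theorem 4.** *For a smooth admissible model, $c_x(\mathbf 1)=1$ and $c_x$ vanishes on all other trees outside $\mathcal P$. The map $\mathsf M\mapsto(x\mapsto c_x(\tau))_{\tau\in\mathcal P}$ is a bijection from smooth admissible models onto $C^\infty(\mathbb R^d)^{\mathcal P}$.*

## 4. Power counting and composition

Let $\mathscr F^\theta$ be the space of smooth functions $f$ of finitely many $Z_a$ such that, for every $n\ge0$,
$$D_{b_1}\cdots D_{b_n}f\not\equiv0\quad\Longrightarrow\quad r_{b_1}+\dots+r_{b_n}\ge\theta .$$

**Lemma 5.** *(a) Every $f\in\mathscr F^\theta$ is a finite sum $\sum_\nu f_\nu Z^\nu$. Here $Z^\nu$ is a monomial in the variables with $r_a<0$, with $\sum_a\nu_ar_a\ge\theta$, and $f_\nu$ is a smooth function of the other variables. Consequently, for $\varepsilon\le1$,*
$$|f(y)|\lesssim\varepsilon^\theta\qquad\text{whenever }|y_a|\lesssim\varepsilon^{r_a\wedge0}\text{ for all }a .$$

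*(b) One has $D_b\mathscr F^\theta\subset\mathscr F^{\theta-r_b}$, and $B_i^\tau\in\mathscr F^{\delta N(\tau)-w_i(\tau)}$ for $\tau\in\mathcal T_i$.*

*Proof.* Derivatives of high order in the variables with $r_a<0$ vanish. Taylor expansion at $0$ in those variables gives (a).

The first claim of (b) is immediate. The Leibniz rule gives $\mathscr F^\theta\mathscr F^{\theta'}\subset\mathscr F^{\theta+\theta'}$. If $f\in\mathscr F^\theta$, then
$$D_bf\in\mathscr F^\theta\cap\mathscr F^{\theta-r_b}=\mathscr F^{\theta-(r_b\wedge0)},\qquad Z_{b+1_j}\in\mathscr F^{(r_b-\mathfrak s_j)\wedge0}.$$
Hence $\partial_jf\in\mathscr F^{\theta-\mathfrak s_j}$. By (3), $F_i^l\in\mathscr F^{\delta+r_i-\beta_i-\alpha_l}$. By induction on $\tau$, it follows that $\Upsilon_i[\tau]\in\mathscr F^\theta$ with
$$\theta=\delta+r_i-\beta_i-\alpha_l-\sum_jr_{a_j}-|k|+\sum_j\big(\delta N(\tau_j)-w(\tau_j)\big).$$
By (4), this equals $\delta N(\tau)-w_i(\tau)$. ∎

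For $\eta>0$ put
$$V_i^\eta(Z)=\sum_{\tau\in\mathcal T_i,\ w_i(\tau)<\eta}B_i^\tau(Z)\,\tau,\qquad U_i^\eta(Z)=\sum_{|k|<r_i+\eta}Z_{(i,k)}\frac{X^k}{k!}+I_{(i,0)}V_i^\eta(Z).$$
By Lemma 5(b), $D_aB_i^\tau\not\equiv0$ forces $r_a\ge\delta-w_i(\tau)$. Therefore
$$V^\eta(Z)\text{ depends only on the }Z_a\text{ with }r_a+\eta>\delta. \tag{11}$$

Let $\mathscr A$ be the algebra of formal power series in a parameter $t$, the $X_j$, and the $I_a\tau$ with $a\in A$ and $\tau\in\mathcal T_{i(a)}$. Smooth functions act on it by Taylor expansion around the constant term. The next lemma is the coherence lemma of [BCCH], with a parameter.

**Lemma 6.** *Let $Z_a\in\mathbb R[t]$ for all $a$. The system*
$$W_a=\sum_kZ_{a+k}\frac{X^k}{k!}+I_aV_{i(a)}\quad(a\in A),\qquad V_i=\sum_lF_i^l(W)\zeta_l \tag{12}$$
*has exactly one solution $V_i=\sum_{\tau\in\mathcal T_i}v_i^\tau\tau$ with $v_i^\tau\in\mathbb R[[t]]$, namely $v_i^\tau=B_i^\tau(Z)$.*

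*Proof.* Let $P_a=\sum_kZ_{a+k}X^k/k!$. Since $\partial P_a/\partial X_j=P_{a+1_j}$, the chain rule gives $f(P)=\sum_k(\partial^kf)(Z)X^k/k!$ for smooth $f$.

Now expand $F_i^l(W)$ around $P$ and use the multinomial theorem. For distinct branches $I_{a_j}\tau_j$, the coefficient of $X^k\zeta_l\prod_j(I_{a_j}\tau_j)^{m_j}$ in $F_i^l(W)\zeta_l$ is
$$\frac1{k!}\Big(\partial^k\prod_jD_{a_j}^{m_j}F_i^l\Big)(Z)\ \prod_j\frac{\big(v^{\tau_j}_{i(a_j)}\big)^{m_j}}{m_j!}. \tag{13}$$
This is the recursion that defines $B_i^\tau$. It vanishes for trees outside $\mathcal T_i$. ∎

By (6), $g_h(\sigma,\tau)$ is a polynomial in the values of $h$. Each of its monomials $\prod_mh(I_{b_m}\mu_m)$ satisfies
$$\sum_mN(\mu_m)=N(\tau)-N(\sigma),\qquad\sum_m\deg I_{b_m}\mu_m=\deg\tau-\deg\sigma. \tag{14}$$

The following is a form of the composition law of [BB1, B2].

**Lemma 7.** *Let $h$ be finitely supported, let the $Z_a$ be real, and put*
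$$y_a(t)=Z_a+\sum_{\mu}t^{N(\mu)}h(I_a\mu)\,B_{i(a)}^\mu(Z).$$
*For $\sigma\in\mathcal T_i$, the Taylor series of $t\mapsto B_i^\sigma(y(t))$ at $0$ is*
$$\sum_{\tau\in\mathcal T_i}t^{N(\tau)-N(\sigma)}g_h(\sigma,\tau)\,B_i^\tau(Z).$$

*Proof.* Let $G$ be the map (6) for the function $I_a\mu\mapsto t^{N(\mu)}h(I_a\mu)$. By (14), its matrix is $t^{N(\tau)-N(\sigma)}g_h(\sigma,\tau)$.

A monomial $t^n\sigma$ occurs in $G\tau$ for only finitely many $\tau$. Indeed, such a $\tau$ has $N(\sigma)+n$ nodes and its edge labels lie in $A$. Its decorations are bounded by those of $\sigma$ and of the trees in the support of $h$.

So $G$ extends to an endomorphism of $\mathscr A$ that is continuous for coefficientwise convergence. It preserves constant terms, and hence $Gf(W)=f(GW)$. If $(W,V)$ solves (12) for $Z$, then
$$GW_a=\sum_ky_{a+k}(t)\frac{X^k}{k!}+I_aGV_{i(a)},\qquad GV_i=\sum_lF_i^l(GW)\zeta_l .$$
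By Lemma 6, $GV_i=\sum_\sigma B_i^\sigma(y(t))\sigma$. Compare the coefficients of $\sigma$. ∎

## 5. The main estimate

Say that $u$ has an *$\eta$-expansion* with coefficients $Z$ if the functions $Z_a$ are locally bounded on $O$, vanish when $r_a+\eta\le0$, and satisfy
$$u_i\simeq_{r_i+\eta}\Pi_xU_i^\eta(Z(x))\qquad\text{for all }i .$$
Truncating an $\eta$-expansion gives expansions of all smaller positive orders. Since $V^\eta=0$ for $\eta\le\delta$, we have $u\in\mathcal C^{r+}$ exactly when $u$ has an $\eta$-expansion for some $\eta>0$.

The next result says that $\mathcal F^\varepsilon[u]$ is described to a higher order than $u$ itself. This gain of $\delta$ drives the converse.

**Proposition 8.** *Let $u$ have an $\eta$-expansion with coefficients $Z$, where $0<\eta\le\gamma$. If $0<\eta'\le\min(\eta+\delta,\gamma)$, then locally uniformly in $x$,*
$$\mathcal F_i^\varepsilon[u](x)=\big(\Pi_xV_i^{\eta'}(Z(x))\big)(\rho_x^\varepsilon)+O(\varepsilon^{r_i-\beta_i+\eta'}).$$

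*Proof.* We drop $x$ and $\varepsilon$ from $Z$, $e$ and $c$. By (M1) and (M3), $|e(\tau)|\lesssim\varepsilon^{\deg\tau}$. By (14), $|g_h(\sigma,\tau)|\lesssim\varepsilon^{\deg\tau-\deg\sigma}$. Induction in (7) then gives
$$|c(\sigma)|\lesssim\varepsilon^{\deg\sigma}=\varepsilon^{r_i-\beta_i+w_i(\sigma)}. \tag{15}$$

*Step 1: the jet of $u^\varepsilon$.* Let $a=(j,p)\in A$. Apply $\partial^p$ to the expansion of $u_j$ and test against $\rho_x^\varepsilon$. By the moment conditions, the polynomial part contributes exactly $Z_a$. A tree $\mu\in\mathcal S_j$ of weight $\ge\eta$ has $h(I_a\mu)=O(\varepsilon^{r_a+\eta})$. Hence
$$\mathbf u_a^\varepsilon=Z_a+\sum_{\mu\in\mathcal S_j}h(I_a\mu)B_j^\mu(Z)+O(\varepsilon^{r_a+\eta}). \tag{16}$$

Now replace $Z_b$ by $0$ for all $b\notin A$. By (11), this changes no $B^\mu(Z)$ with $w(\mu)<\gamma$, so it affects neither (16) nor the claim. With $y(t)$ as in Lemma 7, we obtain
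$$\mathbf u^\varepsilon_a-y_a(1)=O(\varepsilon^{r_a+\eta})\qquad\text{for all }a, \tag{17}$$
both terms being zero when $a\notin A$.

We have $|h(I_a\mu)|\lesssim\varepsilon^{r_a+\delta N(\mu)}$, and only trees with $N(\mu)\ge q$ survive $q$ derivatives in $t$. So for $t\in[0,1]$ and $q\ge1$,
$$|y_a(t)|\lesssim\varepsilon^{r_a\wedge0},\qquad|y_a^{(q)}(t)|\lesssim\varepsilon^{r_a+q\delta}. \tag{18}$$

*Step 2: expansion of one counterterm.* Fix $\sigma\in\mathcal S_i$. By (17) and (18), Lemma 5 applies on the curve $y([0,1])$ and on the segment from $y(1)$ to $\mathbf u^\varepsilon$. There it gives
$$|D_{b_1}\cdots D_{b_s}B_i^\sigma|\lesssim\varepsilon^{\delta N(\sigma)-w(\sigma)-\sum_jr_{b_j}}. \tag{19}$$
The mean value theorem and (17) yield
$$B_i^\sigma(\mathbf u^\varepsilon)-B_i^\sigma(y(1))=O(\varepsilon^{\eta+\delta-w(\sigma)}).$$

Put $n_*=\lceil\gamma/\delta\rceil$ and $m=n_*-N(\sigma)\ge1$. The $m$th derivative of $B_i^\sigma(y(t))$ is a finite sum of terms
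$$(D_{b_1}\cdots D_{b_s}B_i^\sigma)(y(t))\prod_jy_{b_j}^{(q_j)}(t),\qquad q_j\ge1,\quad\sum_jq_j=m .$$
When we multiply (18) and (19), the exponents $r_{b_j}$ cancel. Each term is thus $O(\varepsilon^{\delta n_*-w(\sigma)})$, hence $O(\varepsilon^{\gamma-w(\sigma)})$. Taylor's formula on $[0,1]$ and Lemma 7 now give
$$B_i^\sigma(\mathbf u^\varepsilon)=\sum_{\tau\in\mathcal T_i,\ N(\tau)<n_*}g_h(\sigma,\tau)B_i^\tau(Z)+O(\varepsilon^{\eta'-w(\sigma)}). \tag{20}$$

Suppose $g_h(\sigma,\tau)\ne0$. Each node of $\tau$ either survives in $\sigma$, with a decoration at least as large, or lies in a cut branch belonging to some $\mathcal S_j$. So all decorations of $\tau$ have $|k|<\gamma$. The sum in (20) is therefore the sum over $\tau\in\mathcal S_i$.

*Step 3: summation.* Multiply (20) by $c(\sigma)$ and sum over $\sigma\in\mathcal S_i$. By (7) and (15),
$$\mathcal F_i^\varepsilon[u]=\sum_{\tau\in\mathcal S_i}e(\tau)B_i^\tau(Z)+O(\varepsilon^{r_i-\beta_i+\eta'}).$$
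The trees of weight $\ge\eta'$ can be absorbed in the error. The others sum to $(\Pi_xV_i^{\eta'}(Z))(\rho_x^\varepsilon)$. ∎

**Proof of (i) ⇒ (ii) ⇒ (iii) in Theorem 1.** Let $U,V$ be as in (5), and let $Z_{(i,k)}/k!$ be the coefficient of $X^k$ in $U_i$. The branches of a tree have smaller weight than the tree, so (13) gives $V=V^\gamma(Z)$ by induction. Thus $U=U^\gamma(Z)$, and $u$ has a $\gamma$-expansion. In particular $u\in\mathcal C^{r+}$.

By reconstruction,
$$(\mathcal L_iu_i)^\varepsilon(x)=(\Pi_xV_i(x))(\rho_x^\varepsilon)+O(\varepsilon^{\gamma_i}).$$
Proposition 8 with $\eta=\eta'=\gamma$ gives (ii). Since $\gamma_i>0$, (ii) implies (iii). ∎

## 6. The converse

We need three analytic lemmas. Their methods are known: the three-point argument of [OSSW], a telescoping argument as in [CZ], and the pointwise Schauder estimate of [H, Section 5]. We give proofs because we need them for exponents of either sign.

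**Lemma 9.** *If $u$ has an $\eta$-expansion with coefficients $Z$, then $U_i^\eta(Z)\in\mathcal D^{r_i+\eta}$. Moreover, for $0<\eta'\le\eta+\delta$ and $\theta=r_i-\beta_i+\eta'$,*
$$V_i^{\eta'}(Z)=\mathcal Q_{<\theta}\sum_lF_i^l\big((\nabla^pU_j^\eta(Z))_{j,p}\big)\zeta_l\ \in\ \mathcal D^\theta .$$

*Proof.* We use induction on $\lceil\eta/\delta\rceil$. Write $U=U_i^\eta(Z)$ and $V=V_i^\eta(Z)$. First, $V\in\mathcal D^{r_i-\beta_i+\eta}$. If $\eta\le\delta$, this holds because $V=0$. Otherwise it follows from (11) and the induction hypothesis for the truncated $(\eta-\delta)$-expansion.

By (M2),
$$U(x)-\Gamma_{xy}U(y)=I_{(i,0)}\big(V(x)-\Gamma_{xy}V(y)\big)+Q$$
with $Q$ a polynomial. Apply $\Pi_x$ and test against $\varphi_x^\lambda$ with $\lambda=\|x-y\|$. The left side becomes $\Pi_xU(x)-\Pi_yU(y)$, which gives $O(\lambda^{r_i+\eta})$ by the expansions at $x$ and at $y$. The first term on the right obeys the same bound by (M1). By (P), the coefficient of $X^k$ in $Q$ is $O(\lambda^{r_i+\eta-|k|})$. Hence $U\in\mathcal D^{r_i+\eta}$.

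For $a=(j,p)$, it follows that $W_a=\nabla^pU_j^\eta(Z)\in\mathcal D^{r_a+\eta}$. Its sector is function-like if $r_a\ge0$, and has degrees $\ge r_a$ if $r_a<0$.

Write $F_i^l=\sum_\nu f_\nu Z^\nu$ as in Lemma 5. By the composition and product theorems, the truncation of $f_\nu(W)W^\nu\zeta_l$ is a modelled distribution of order
$$\alpha_l+\sum_a\nu_ar_a+\eta\ \ge\ r_i-\beta_i+\delta+\eta\ \ge\ \theta .$$
Finally, the stated identity follows from (13), because the branches of a tree of weight $<\eta'$ have weight $<\eta$. ∎

**Lemma 10.** *Let $\theta>r_i-\beta_i$, and let $V\in\mathcal D^\theta$ take values in $\operatorname{span}\mathcal T_i$. If a distribution $f$ satisfies $(f-\Pi_xV(x))(\rho_x^\varepsilon)=O(\varepsilon^\theta)$ locally uniformly, then $f\simeq_\theta\Pi_xV(x)$.*

*Proof.* Put $m=\beta_i-r_i$. Then $m<\gamma$, and all degrees in $\mathcal T_i$ exceed $-m$. Let $g=f-\Pi_xV(x)$, so that
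$$g=\big(f-\Pi_zV(z)\big)+\Pi_z\big(V(z)-\Gamma_{zx}V(x)\big).$$
For $\varepsilon\le\lambda$ and $\|z-x\|\lesssim\lambda$, this gives
$$|g^\varepsilon(z)|\lesssim\varepsilon^\theta+\sum_{\tau\in\mathcal T_i,\ \deg\tau<\theta}\varepsilon^{\deg\tau}\lambda^{\theta-\deg\tau}\lesssim\lambda^\theta(\lambda/\varepsilon)^m .$$

Let $\varrho_n=\rho_0^{2^{-n}\lambda}$ and $\psi=\varphi_x^\lambda$. In $C_c^\infty$ we have
$$\psi=\varrho_0*\varrho_0*\psi+\sum_{n\ge0}(\varrho_{n+1}+\varrho_n)*(\varrho_{n+1}-\varrho_n)*\psi .$$
The moment conditions give $\|(\varrho_{n+1}-\varrho_n)*\psi\|_{L^1}\lesssim2^{-n\gamma}$. Also $g(\varrho_n*\phi)=\int g^{2^{-n}\lambda}(z)\phi(z)\,dz$ for any test function $\phi$. Therefore
$$|g(\psi)|\lesssim\lambda^\theta\sum_{n\ge0}2^{n(m-\gamma)}\lesssim\lambda^\theta .\qquad∎$$

**Lemma 11.** *Let $g_x\in\mathcal D'(\mathbb R^d)$ be locally bounded in $x$, with $g_x\simeq_\theta0$. Suppose that $s=\theta+\beta_i\notin\mathbb N$. Then $K_ig_x\simeq_sP_x$ for polynomials $P_x$ of degree $<s$ with locally bounded coefficients.*

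*Proof.* By (K1), $|\partial^kK_{i,n}g_x(y)|\lesssim2^{-n(s-|k|)}$ for $\|y-x\|\lesssim2^{-n}$. Let $P_n$ be the Taylor polynomial of $K_{i,n}g_x$ at $x$, with the terms $|k|<s$. Then $P_x=\sum_nP_n$ converges.

Suppose $2^{-n}\le\lambda$. Then $K_{i,n}^*\varphi_x^\lambda=2^{-n\beta_i}\psi_x^\lambda$ with $\psi$ in a bounded set of test functions. Hence
$$|(K_{i,n}g_x-P_n)(\varphi_x^\lambda)|\lesssim2^{-n\beta_i}\lambda^\theta+\sum_{|k|<s}2^{-n(s-|k|)}\lambda^{|k|}.$$

Suppose $2^{-n}>\lambda$. Taylor's formula bounds the same quantity by a multiple of $2^{-ns}(2^n\lambda)^q$, where $q$ is the least element of $\mathbb N$ above $s$. In each of the two ranges, the sum over $n$ is $O(\lambda^s)$. ∎

**Proof of (iii) ⇒ (i) in Theorem 1.** Since $u\in\mathcal C^{r+}$, it has an $\eta_0$-expansion for some small $\eta_0>0$. Choose $\eta_0<\eta_1<\dots<\eta_n=\gamma$ with increments at most $\delta$ and with all $r_i+\eta_j\notin\mathbb N$. Let $\eta<\eta'$ be consecutive terms, and suppose that $u$ has an $\eta$-expansion with coefficients $Z$. We construct an $\eta'$-expansion.

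Fix $i$, and put $\theta=r_i-\beta_i+\eta'$ and $V=V_i^{\eta'}(Z)$. By Lemma 9, $V\in\mathcal D^\theta$.

*Step 1: expansion of $\mathcal L_iu_i$.* We claim that
$$\mathcal L_iu_i\simeq_\theta\Pi_xV(x). \tag{21}$$

If $\theta\le0$, Proposition 8 and the boundedness of $E_i^\varepsilon$ give $(\mathcal L_iu_i-\Pi_xV(x))(\rho_x^\varepsilon)=O(\varepsilon^\theta)$. Lemma 10 then gives (21).

If $\theta>0$, Proposition 8 and reconstruction give $\mathcal F_i^\varepsilon[u]=(\mathcal RV)^\varepsilon+O(\varepsilon^\theta)$. Since $E_i^\varepsilon\to0$ in $\mathcal D'(O)$, we get $\mathcal L_iu_i=\mathcal RV$, which is (21).

*Step 2: integration.* Take $\chi\in C_c^\infty(O)$ and work in the interior of $\{\chi=1\}$. Put $g_x=\chi\mathcal L_iu_i-\Pi_xV(x)$. By (K2) and (M3),
$$u_i-\Pi_xI_{(i,0)}V(x)-K_ig_x$$
is smooth there, locally uniformly in $x$. Lemma 11 and Taylor's formula give locally bounded functions $Z'_{(i,k)}$ such that
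$$u_i\simeq_{r_i+\eta'}\Pi_x\Big(\sum_{|k|<r_i+\eta'}Z'_{(i,k)}(x)\frac{X^k}{k!}+I_{(i,0)}V(x)\Big). \tag{22}$$
By (P) they do not depend on $\chi$, so they are defined on all of $O$. Set the remaining $Z'_a$ to zero.

*Step 3: consistency.* Subtract the $\eta$-expansion from (22). The planted trees that remain have degree $\ge r_i+\eta$, so (P) gives $Z'_a=Z_a$ whenever $r_a+\eta>0$. Since $\eta'\le\eta+\delta$, (11) gives $V^{\eta'}(Z')=V^{\eta'}(Z)$. Thus (22) is an $\eta'$-expansion.

After the last iteration, $u$ has a $\gamma$-expansion and (21) holds with $\theta=\gamma_i>0$. By Lemma 9, $U^\gamma(Z')$ and $V^\gamma(Z')$ satisfy (5). This proves Theorem 1. ∎

For an $\mathsf M$-solution the iteration can be continued beyond $\gamma$. Indeed, (21) then holds because $\mathcal RV_i^{\eta'}=\mathcal RV_i^\gamma=\mathcal L_iu_i$, and Steps 2 and 3 are unchanged. So the notion of $\mathsf M$-solution is independent of $\gamma$, and the error in (ii) can be made of arbitrarily high order by increasing $\gamma$.

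## 7. The exact equation

**Proof of Theorem 2.** By continuity, $e_x^\varepsilon\to e_x$ locally uniformly on all trees that enter (7). Hence $c_x^\varepsilon\to c_x$ locally uniformly, and (15) shows that $c_x$ vanishes in positive degree. By (11), the right side of (9) involves only derivatives indexed by $A$.

Suppose that these derivatives of $u$ are continuous. Then $\mathcal F_i^\varepsilon[u]$ converges locally uniformly to the right side of (9).

If $u$ is an $\mathsf M$-solution, (16) with $\eta=\gamma$ shows that $\mathbf u_a^\varepsilon$ converges locally uniformly for $a\in A$. So these derivatives are continuous, and (9) is the limit of Theorem 1(ii).

Conversely, suppose that they are continuous and that (9) holds. Then $\mathcal L_iu_i$ is continuous, so $E_i^\varepsilon\to0$ locally uniformly. Apply Lemma 11 to $g_x=\chi\mathcal L_iu_i$ with $\theta=r_i-\beta_i+\eta$, which is negative for small $\eta>0$. Together with (K2), this gives $u\in\mathcal C^{r+}$. So condition (iii) of Theorem 1 holds. ∎

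**Proof of (10).** We must show that $e_x(\tau)=c_x(G_x\tau)$ for $\tau\in\mathcal T_i$. Both sides vanish if $\deg\tau>0$. Otherwise this is (7), provided that restricting $e_x$ to $h$ does not change $g(\sigma,\tau)$ when $\deg\sigma\le0$.

Suppose that $e_x(I_b\mu)$ occurs in $g(\sigma,\tau)$. Then $b=a+k$, where a branch $I_a\mu$ at some node was replaced by $X^k$. The type of that node in $\sigma$, with $a$ added, belongs to the rule. By (3) and (4), the node contributes at least $|k|+\delta-r_a=\delta-r_b$ to $w_i(\sigma)$. Since $w_i(\sigma)<\gamma$, we get $b\in A$.

If moreover $\mu\notin\mathcal S_{i(b)}$, then $\deg I_b\mu\ge r_b+\gamma>0$, so $e_x(I_b\mu)=0$. In all cases $e_x(I_b\mu)=h(I_b\mu)$. ∎

## 8. Preparation maps: proof of Theorem 3

**(a)** The model of [B1, BB1, BB2] satisfies $(\Pi_x\tau)(y)=(\Pi_x^\circ R(y)\tau)(y)$. The map $\Pi_x^\circ$ is multiplicative, sends $\zeta_l$ to $\xi_l$ and $X^k$ to $(\cdot-x)^k$, and agrees with $\Pi_x$ on planted trees. For $\sigma=X^k\zeta_l\prod_jI_{a_j}\sigma_j$ we therefore have
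$$(\Pi_x^\circ\sigma)(x)=1_{k=0}\ \xi_l(x)\prod_je_x(I_{a_j}\sigma_j)=\omega_x(G_x\sigma).$$
Hence $e_x=\omega_x\circ G_xR(x)$. All these maps are defined modulo trees of positive degree, and (10) gives (a).

**(b)** The coaction without positivity constraint is the multiplicative map given by $\Delta_\infty X_j=X_j\otimes\mathbf 1+\mathbf 1\otimes X_j$, by $\Delta_\infty\zeta_l=\zeta_l\otimes\mathbf 1$ and by
$$\Delta_\infty I_a\tau=(I_a\otimes\mathrm{id})\Delta_\infty\tau+\sum_k\frac{X^k}{k!}\otimes I_{a+k}\tau .$$
Extend $h$ multiplicatively, with $h(X_j)=0$. Then $G_h=(\mathrm{id}\otimes h)\Delta_\infty$. The duality $\langle\nu\star\sigma,\tau\rangle=\langle\sigma\otimes\nu,\Delta_\infty\tau\rangle$ of [BMa] gives
$$G_h^*\sigma=\sum_\nu\frac{h(\nu)}{S(\nu)}\,\nu\star\sigma,$$
where $\nu$ runs over products of planted trees.

A strong $R$ therefore commutes with every $G_h$, and $c_x=\omega_x\circ R(x)$. Inserting $c_x(\tau)=\sum_l\xi_l(x)\langle\tau,R(x)^*\zeta_l\rangle$ in (9) gives (2).

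**(c)** Take one component with $\beta=2$, and one noise $\zeta$ of degree $-2-\kappa$, where $\kappa=1/10$. Write $I$ for the edge without derivative. The rule allows a noise with no branch, or at most three edges $I$ with no noise. Condition (3) holds with $r=-2\kappa$ and $\delta=\kappa$.

Put $Y=I\zeta$. Since $\deg Y=-\kappa<0$, we have $\Delta Y=Y\otimes\mathbf 1$.

Let $\mathsf d$ be the derivation for the tree product with $\mathsf d\,I(\zeta\sigma)=\sigma$, which kills $X_j$, $\zeta$ and all other planted trees. Here $\sigma$ is any product of polynomials and planted trees. Let $\mathsf d'$ be the derivation that agrees with $\mathsf d^2$ on $X_j$, $\zeta$ and planted trees. Define
$$R=\mathrm{id}+\tfrac12\,Y\,(\mathsf d^2-\mathsf d').$$
This map is defined on all decorated trees and preserves $T$. It fixes planted trees and polynomials. The map $R-\mathrm{id}$ removes one noise and raises the degree by $\kappa$.

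To check commutation with $\Delta$, recall that $\Delta I_a\tau$ equals $(I_a\otimes\mathrm{id})\Delta\tau$ up to terms with a polynomial left factor. The left factors of $\Delta\tau$ have the same root noise as $\tau$. Hence
$$(\mathsf d\otimes\mathrm{id})\Delta I(\zeta\sigma)=\Delta\sigma=\Delta\,\mathsf d\,I(\zeta\sigma),$$
and both $(\mathsf d\otimes\mathrm{id})\Delta$ and $\Delta\mathsf d$ vanish on the other generators. By the Leibniz rule, $\mathsf d$ commutes with $\Delta$.

The left factors of $\Delta$ applied to a generator are generators or polynomials, and $\mathsf d'=\mathsf d^2$ on these. So $\mathsf d'$ commutes with $\Delta$ as well, and so does multiplication by $Y$. Thus $R$ is a preparation map.

The range of $R-\mathrm{id}$ consists of multiples of $Y$, so $R^*\mathbf 1=\mathbf 1$ and $R^*\zeta=\zeta$. Formula (2) therefore has no counterterm. If $R$ were strong, then $R^*Y=R^*(Y\star\mathbf 1)=Y\star\mathbf 1=Y$. This contradicts the first of the identities
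$$RY^2=Y^2+Y,\qquad RY^3=Y^3+3Y^2 .$$

It remains to compute (9). The trees of degree $\le0$ are $\mathbf 1,Y,Y^2,Y^3$ and the $X^k\zeta$ with $|k|\le2$. Clearly $c_x(X^k\zeta)=1_{k=0}\,\xi(x)$. With $z=(K\xi)(x)$, we have
$$e_x(Y)=z,\qquad e_x(Y^2)=z^2+z,\qquad e_x(Y^3)=z^3+3z^2 .$$
Modulo positive degree, $G_x^{-1}Y^n=(Y-z)^n$ for $n\le3$. So (10) gives $c_x(\mathbf 1)=1$, $c_x(Y)=c_x(Y^3)=0$ and $c_x(Y^2)=z$. Since $B^{Y^2}=-3u$, the counterterm is $-3(K\xi)u$. ∎

## 9. All counterterms occur: proof of Theorem 4

A linear map $\mathbf\Pi:T\to C^\infty(\mathbb R^d)$ is *admissible* if
$$\mathbf\Pi\mathbf 1=1,\qquad\mathbf\Pi(X^k\tau)(y)=y^k\,\mathbf\Pi\tau(y),\qquad\mathbf\Pi I_{(i,p)}\tau=\partial^pK_i\mathbf\Pi\tau .$$
Such a map is freely determined by its values on primitive trees.

Its recentring is $\Pi_x=\mathbf\Pi H_x$, with $\Gamma_{xy}=H_x^{-1}H_y$. Here $H_x$ is multiplicative, $H_xX_j=X_j-x_j$, $H_x\zeta_l=\zeta_l$, and
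$$H_xI_a\tau=I_aH_x\tau-\sum_kf_x^+(a+k,\tau)\frac{(X-x)^k}{k!}. \tag{23}$$
In this formula $f_x((i,p),\tau)=(\partial^pK_i\Pi_x\tau)(x)$ and $f_x^+(b,\tau)=1_{\deg I_b\tau>0}\,f_x(b,\tau)$, both extended linearly in $\tau$. A *smooth admissible model* is a pair $(\Pi,\Gamma)$ of this form that satisfies the bounds (M1).

That such models are parametrised by data in non-positive degree goes back to the extension theorems of [H]; see also [BH]. The point here is that the counterterms are such a parametrisation.

*Step 1: $\mathbf\Pi$ defines a model if and only if $e_x(\tau)=0$ for all $x$ and all primitive $\tau$ of positive degree.*

Necessity is clear. For sufficiency, note that $e_x$ vanishes automatically on non-primitive trees of positive degree.

The map $\Lambda=H_x^{-1}\partial_{x_j}H_x$ is a derivation. We claim that it lowers degrees by at most $\mathfrak s_j$. This is clear on polynomials and noises. Differentiating (23) gives
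$$\Lambda I_a\tau=I_a\Lambda\tau+\sum_km(a+k)\frac{X^k}{k!},$$
where
$$m(b)=f_x^+(b,\Lambda\tau)+f_x^+(b+1_j,\tau)-\partial_{x_j}f_x^+(b,\tau).$$
Assume the claim for $\tau$. If $\deg I_b\tau>\mathfrak s_j$, each $f^+$ in $m(b)$ may be replaced by $f$, and then $m(b)=0$ by the chain rule. So only terms with $|k|\ge\deg I_a\tau-\mathfrak s_j$ survive. This proves the claim by induction.

Iterating, $H_x^{-1}\partial_x^kH_x$ lowers degrees by at most $|k|$. So the coefficient of $\sigma$ in $\Gamma_{xy}\tau$ has vanishing $y$-derivatives at $y=x$ for all $|k|<\deg\tau-\deg\sigma$. Taylor's formula gives the bound on $\Gamma$. Then
$$(\Pi_y\tau)(x)=e_x(\Gamma_{xy}\tau)=O(\|x-y\|^{\deg\tau})\qquad\text{if }\deg\tau>0,$$
because $e_x$ vanishes in positive degree. For $\deg\tau\le0$, the bound on $\Pi$ follows from local boundedness.

*Step 2: the bijection.* Order trees by number of nodes, and then by total node decoration. For primitive $\tau$, (23) shows that $e_x(\tau)-\mathbf\Pi\tau(x)$ is a smooth function determined by the values of $\mathbf\Pi$ on earlier trees. If $\deg\tau\le0$, (7) shows the same for $c_x(\tau)-\mathbf\Pi\tau(x)$.

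By induction along this order, there is exactly one admissible $\mathbf\Pi$ with prescribed smooth functions $c_x(\tau)$ for $\tau\in\mathcal P$ and with $e_x(\tau)=0$ for the other primitive trees. By Step 1, this is the claimed bijection.

*Step 3: the remaining coefficients.* Clearly $c_x(\mathbf 1)=1$. The span of the trees with nonzero root decoration is preserved by $G_x$ and annihilated by $e_x$. By (10), $c_x$ vanishes on it. For a planted tree, (6) and (10) then give
$$e_x(I_a\tau)=c_x(I_aG_x\tau)+e_x(I_a\tau).$$
So $c_x(I_aG_x\tau)=0$, and $c_x(I_a\tau)=0$ by induction on $N(\tau)$. ∎
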